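\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\title{Entropic uncertainty and the law of large numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of the theorem of Frank and Lieb
that bounds the sum of two classical entropies of a density
matrix from below by its von Neumann entropy. The triangle
and Bessel inequalities give a crude uncertainty principle,
and the weak law of large numbers turns it into the sharp
one. The proof covers arbitrary sigma-finite measure spaces
and uses no trace inequality, operator convexity or
interpolation.
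\end{abstract}

\maketitle

\section{Introduction}

A density matrix determines three probability
distributions: that of position, that of momentum, and the
list of its eigenvalues. The entropies of the first two add
up to at least the entropy of the third. Thus the more mixed
a state is, the less it can be localized in position and in
momentum simultaneously.

Entropic uncertainty principles without the von Neumann
entropy go back to Hirschman \cite{Hi} for the Fourier
transform, and to Deutsch \cite{De} and Maassen and Uffink
\cite{MaUf} for two bases. The stronger statement above was
suggested by Hall \cite{Ha1} on semi-classical grounds and
conjectured by Rumin \cite{Ru1}. Frank and Lieb \cite{FrLi}
proved it, with the Fourier transform replaced by any
unitary operator with a bounded kernel. They apply the Gibbs
variational principle and the Golden--Thompson inequality to
a sum of two non-commuting, generally unbounded operators;
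see \cite{Ru2} for the truncations and form domains
involved. In finite dimensions the inequality is also a case
of a theorem of Berta et al.\ \cite{BCCRR}. The shortest
earlier derivation known to us \cite[App.~B]{CBTW}, which
follows \cite{CYZ,CCYZ}, reduces it to the monotonicity of
quantum relative entropy. For matrices, monotonicity in turn
has short proofs by operator convexity \cite{NiPe} or by an
integral representation \cite{Fr,YoGo}. For mutually
unbiased observables one can use Holevo's bound instead
\cite{Ha2}.

Each of these proofs rests on a substantial theorem about
non-commuting operators. Our purpose is to show that no such
theorem is needed. The guiding picture is a count of states.
For many independent copies of the system, the exponentials
of the three entropies measure the volume occupied in
position space, the volume occupied in momentum space, and
the number of eigenfunctions that matter. Bessel's
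inequality bounds this number by a constant times the
product of the two volumes. The constant does not depend on
the number of copies, so it leaves no trace in the entropy
per copy.

The ingredients are old. Our Lemma \ref{crude} adapts the
argument of Donoho and Stark \cite{DoSt} for a single
function. Rumin \cite[Sec.~3.1]{Ru1} used a similar
splitting for mixed states, bounding every eigenvalue by the
largest one. Typical sets and subspaces are due to Shannon
\cite{Sh} and Schumacher \cite{Sc}, the reading of the
inequality in terms of volumes is Hall's \cite{Ha1}, and the
removal of a constant by taking powers is the familiar
tensor power trick \cite{Ta}. Many copies were used to prove
strong subadditivity in \cite{CSW}, and to prove uncertainty
relations in \cite{BCCRR,Kr} by way of smooth entropies and
their asymptotic equipartition property. What we have not
found in the literature is the observation that one cut-off
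in the eigenvalues, inserted in the Donoho--Stark argument,
reduces the full theorem to the classical law of large
numbers. Section~3 contains the whole proof, including that
of the law of large numbers.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The Frank--Lieb inequality and its general form}

A density matrix on $L^2(X,\mu)$ is an operator
$\gamma\geq0$ with $\tr\gamma=1$. We write
$\gamma=\sum_j\lambda_j|f_j\rangle\langle f_j|$, where the
$f_j$ are orthonormal, $\lambda_j>0$ and
$\sum_j\lambda_j=1$. Its density and its von Neumann entropy
are
$$
\rho_\gamma(x)=\sum_j\lambda_j|f_j(x)|^2
\qquad\text{and}\qquad
S(\gamma)=-\sum_j\lambda_j\ln\lambda_j\in[0,\infty]\,.
$$
Clearly $\int\rho_\gamma\,d\mu=1$. For a probability density
$\rho$ with $\int\rho\ln_+\rho\,d\mu<\infty$, where $\ln_+$
is the positive part of the logarithm, we put
$$
H(\rho)=-\int\rho\ln\rho\,d\mu\in(-\infty,\infty]\,.
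$$
We begin with the case conjectured by Rumin.

\begin{theorem}[Frank--Lieb]\label{fourier}
Let $\gamma$ be a density matrix on $L^2(\R^d)$ and let
$\widehat\gamma=\mathcal F\gamma\mathcal F^*$, where
$\mathcal F$ is the Fourier transform with kernel
$e^{-2\pi ik\cdot x}$. If $\rho_\gamma\ln_+\rho_\gamma$ and
$\rho_{\widehat\gamma}\ln_+\rho_{\widehat\gamma}$ are
integrable, then
$$
H(\rho_\gamma)+H(\rho_{\widehat\gamma})\geq S(\gamma)\,.
$$
\end{theorem}

\noindent\emph{Remarks.}
(1) None of the three entropies is assumed to be finite.\\
(2) No positive constant can be added on the right side, as
thermal states of the harmonic oscillator at high
temperature show \cite{Ru1,FrLi}.

\medskip

For the general form, let $(X,\mu)$ and $(Y,\nu)$ be
sigma-finite measure spaces and let $\U:L^2(X)\to L^2(Y)$ be
a unitary operator with
$$
c=\|\U\|_{L^1\to L^\infty}<\infty\,.
$$
As in \cite{FrLi}, we use this assumption in its standard
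equivalent form: there is a measurable kernel with
$|\U(y,x)|\leq c$ such that
\begin{equation}\label{eq:kernel}
(\U f)(y)=\int_X\U(y,x)f(x)\,d\mu(x)
\qquad\text{for all } f\in L^1(X)\cap L^2(X)\,.
\end{equation}
The density matrix $\widehat\gamma=\U\gamma\,\U^*$ has
density $\rho_{\widehat\gamma}=\sum_j\lambda_j|\U f_j|^2$.
The following is \cite[Thm.~2.2]{FrLi}.

\begin{theorem}[Frank--Lieb]\label{main}
Let $\U$ be as above and let $\gamma$ be a density matrix on
$L^2(X)$. If $\rho_\gamma\ln_+\rho_\gamma$ and
$\rho_{\widehat\gamma}\ln_+\rho_{\widehat\gamma}$ are
integrable, then
\begin{equation}\label{eq:main}
H(\rho_\gamma)+H(\rho_{\widehat\gamma})
\geq S(\gamma)-2\ln c\,.
\end{equation}
\end{theorem}

Here are the two principal \textbf{examples}.
\begin{enumerate}
\item The Fourier transform has $c=1$, which gives Theorem
\ref{fourier}.
\smallskip
\item Given orthonormal bases $(u_l)$ and $(v_k)$ of a
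separable Hilbert space, take counting measures on the index
sets and $\U(k,l)=\langle v_k|u_l\rangle$. The two densities
are then the diagonals of $\gamma$ in the two bases, and
$c=\sup_{k,l}|\langle v_k|u_l\rangle|$. Inequality
\eqref{eq:main} is the bound of \cite{MaUf}, improved by the
term $S(\gamma)$.
\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{main}}

We abbreviate $\rho=\rho_\gamma$ and
$\sigma=\rho_{\widehat\gamma}$. We write $\|\cdot\|$ for
$L^2$ norms and $\chi_E$ for multiplication by the
characteristic function of a set $E$. Two lemmas are needed.

\begin{lemma}[Crude uncertainty principle]\label{crude}
For every density matrix $\gamma$ on $L^2(X)$ and all
$a,b,t>0$,
\begin{equation}\label{eq:crude}
\int_{\{\rho<a\}}\rho\,d\mu
+\int_{\{\sigma<b\}}\sigma\,d\nu
+\sum_{\lambda_j>t}\lambda_j
+\frac{c^2\,t}{ab}\ \geq\ \frac13\,.
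\end{equation}
\end{lemma}

\begin{proof}
Let $E=\{\rho\geq a\}$ and $F=\{\sigma\geq b\}$. Since
$\rho$ and $\sigma$ have integral one, $\mu(E)\leq1/a$ and
$\nu(F)\leq1/b$. With $h_j=\chi_F\,\U\chi_Ef_j$ we have
$$
\U f_j=\chi_F\,\U\chi_{X\setminus E}f_j
+\chi_{Y\setminus F}\,\U f_j+h_j\,.
$$
The left side has norm one, so by the triangle and Schwarz
inequalities
$$
\tfrac13\leq\|\chi_{X\setminus E}f_j\|^2
+\|\chi_{Y\setminus F}\,\U f_j\|^2+\|h_j\|^2\,.
$$
Multiply by $\lambda_j$ and sum over $j$. The first two
terms on the right give the two integrals in
\eqref{eq:crude}. Since $\|h_j\|\leq1$, the third gives at
most $\sum_{\lambda_j>t}\lambda_j+t\sum_j\|h_j\|^2$.
Finally, by \eqref{eq:kernel} and Bessel's inequality for
each fixed $y$,
\begin{align*}
\sum_j\|h_j\|^2
&=\int_F\sum_j\Big|\int_E\U(y,x)f_j(x)\,d\mu(x)\Big|^2d\nu(y)\\
&\leq\int_F\int_E|\U(y,x)|^2\,d\mu(x)\,d\nu(y)
\leq\frac{c^2}{ab}\,.\qedhere
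\end{align*}
\end{proof}

The second lemma is classical. We recall the usual proof,
which also covers a mean of $-\infty$.

\begin{lemma}[Weak law of large numbers]\label{lln}
Let $Z_1,Z_2,\ldots$ be independent, identically distributed
real random variables with integrable positive part. If
$m>\E Z_1\geq-\infty$, then $\PP(Z_1+\dots+Z_n>nm)\to0$ as
$n\to\infty$.
\end{lemma}

\begin{proof}
Fix $m'$ with $\E Z_1<m'<m$ and let
$Z_i'=\max\{-M,\min\{Z_i,M\}\}$, with $M$ so large that
$\E Z_1'<m'$. Since $Z_i\leq Z_i'+(Z_i-M)_+$, the
inequalities of Chebyshev and Markov bound the probability
by
$$
\frac{M^2}{n\,(m'-\E Z_1')^2}+\frac{\E(Z_1-M)_+}{m-m'}\,.
$$
Let $n\to\infty$ and then $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By assumption neither $H(\rho)$ nor $H(\sigma)$ is
$-\infty$. We may suppose that both are finite, since
otherwise the left side of \eqref{eq:main} is $+\infty$. Fix
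real numbers
$$
\alpha>H(\rho)\,,\qquad\beta>H(\sigma)\,,\qquad s<S(\gamma)\,.
$$

The unitary operator $\U^{\otimes n}:L^2(X^n)\to L^2(Y^n)$
has the kernel $\prod_{i=1}^n\U(y_i,x_i)$, which is bounded
by $c^n$. (Formula \eqref{eq:kernel} is clear for product
functions, and these span a dense subspace of
$L^1(X^n)\cap L^2(X^n)$.) The density matrix
$\gamma^{\otimes n}$ has eigenfunctions
$f_{j_1}\otimes\dots\otimes f_{j_n}$ with eigenvalues
$\prod_i\lambda_{j_i}$, so its two densities are
$\prod_i\rho(x_i)$ and $\prod_i\sigma(y_i)$. We apply Lemma
\ref{crude} to $\U^{\otimes n}$ and $\gamma^{\otimes n}$
with $a=e^{-n\alpha}$, $b=e^{-n\beta}$ and $t=e^{-ns}$. The
result is
\begin{multline*}
\PP\Big(-\sum_{i=1}^n\ln\rho(x_i)>n\alpha\Big)
+\PP\Big(-\sum_{i=1}^n\ln\sigma(y_i)>n\beta\Big)\\
+\PP\Big(\sum_{i=1}^n\ln\lambda_{j_i}>-ns\Big)
+e^{n(\alpha+\beta-s+2\ln c)}\ \geq\ \frac13\,,
\end{multline*}
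where the $x_i$, $y_i$ and $j_i$ are independent samples
from $\rho\,d\mu$, $\sigma\,d\nu$ and $(\lambda_j)$,
respectively.

The variables $-\ln\rho(x_i)$, $-\ln\sigma(y_i)$ and
$\ln\lambda_{j_i}$ have means $H(\rho)<\alpha$,
$H(\sigma)<\beta$ and $-S(\gamma)<-s$. The first two are
integrable and the third is non-positive. By Lemma \ref{lln}
all three probabilities tend to zero as $n\to\infty$. Hence
the exponential cannot tend to zero, which means that
$$
\alpha+\beta\geq s-2\ln c\,.
$$
Letting $\alpha\downarrow H(\rho)$,
$\beta\downarrow H(\sigma)$ and $s\uparrow S(\gamma)$, we
find that $S(\gamma)$ is finite and that \eqref{eq:main}
holds.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{BCCRR}

\bibitem[BCCRR]{BCCRR} M. Berta, M. Christandl, R. Colbeck,
J. M. Renes, R. Renner, \textit{The uncertainty principle in
the presence of quantum memory}. Nature Phys. \textbf{6}
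(2010), 659--662.

\bibitem[CSW]{CSW} M. Christandl, M. B. \c{S}ahino\u{g}lu,
M. Walter, \textit{Recoupling coefficients and quantum
entropies}. arXiv:1210.0463.

\bibitem[CBTW]{CBTW} P. J. Coles, M. Berta, M. Tomamichel,
S. Wehner, \textit{Entropic uncertainty relations and their
applications}. Rev. Mod. Phys. \textbf{89} (2017), 015002.

\bibitem[CCYZ]{CCYZ} P. J. Coles, R. Colbeck, L. Yu, M.
Zwolak, \textit{Uncertainty relations from simple entropic
properties}. Phys. Rev. Lett. \textbf{108} (2012), 210405.

\bibitem[CYZ]{CYZ} P. J. Coles, L. Yu, M. Zwolak,
\textit{Relative entropy derivation of the uncertainty
principle with quantum side information}. arXiv:1105.4865.

\bibitem[De]{De} D. Deutsch, \textit{Uncertainty in quantum
measurements}. Phys. Rev. Lett. \textbf{50} (1983),
631--633.

\bibitem[DoSt]{DoSt} D. L. Donoho, P. B. Stark,
\textit{Uncertainty principles and signal recovery}. SIAM J.
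Appl. Math. \textbf{49} (1989), 906--931.

\bibitem[FrLi]{FrLi} R. L. Frank, E. H. Lieb,
\textit{Entropy and the uncertainty principle}. Ann. Henri
Poincar\'e \textbf{13} (2012), 1711--1717. arXiv:1109.1209.

\bibitem[Fr]{Fr} P. E. Frenkel, \textit{Integral formula for
quantum relative entropy implies data processing
inequality}. Quantum \textbf{7} (2023), 1102.

\bibitem[Ha1]{Ha1} M. J. W. Hall, \textit{Universal
geometric approach to uncertainty, entropy and information}.
Phys. Rev. A \textbf{59} (1999), 2602--2615.

\bibitem[Ha2]{Ha2} M. J. W. Hall, \textit{Entropic
Heisenberg limits and uncertainty relations from the Holevo
information bound}. arXiv:1804.01343.

\bibitem[Hi]{Hi} I. I. Hirschman Jr., \textit{A note on
entropy}. Amer. J. Math. \textbf{79} (1957), 152--156.

\bibitem[Kr]{Kr} W. O. Krawec, \textit{Quantum sampling and
entropic uncertainty}. arXiv:1804.08788.

\bibitem[MaUf]{MaUf} H. Maassen, J. B. M. Uffink,
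\textit{Generalized entropic uncertainty relations}. Phys.
Rev. Lett. \textbf{60} (1988), 1103--1106.

\bibitem[NiPe]{NiPe} M. A. Nielsen, D. Petz, \textit{A
simple proof of the strong subadditivity inequality}.
arXiv:quant-ph/0408130.

\bibitem[Ru1]{Ru1} M. Rumin, \textit{Balanced
distribution-energy inequalities and related entropy
bounds}. Duke Math. J. \textbf{160} (2011), 567--597.
arXiv:1008.1674.

\bibitem[Ru2]{Ru2} M. Rumin, \textit{An entropic uncertainty
principle for positive operator valued measures}.
arXiv:1109.5889.

\bibitem[Sc]{Sc} B. Schumacher, \textit{Quantum coding}.
Phys. Rev. A \textbf{51} (1995), 2738--2747.

\bibitem[Sh]{Sh} C. E. Shannon, \textit{A mathematical
theory of communication}. Bell System Tech. J. \textbf{27}
(1948), 379--423, 623--656.

\bibitem[Ta]{Ta} T. Tao, \textit{Tricks Wiki article: The
tensor power trick}. Blog post, What's new, August 2008.

\bibitem[YoGo]{YoGo} G. Yoeli, G. Gour, \textit{A half-page
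proof of Frenkel's integral formula}. arXiv:2612.06196.

\end{thebibliography}

\end{document}
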